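\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf f}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X^0(\I)}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\Nm}{\mathrm{Nm}}
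\newcommand{\alg}{\mathrm{alg}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Big Heegner points in higher weight: a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castella and Longo proved that the big theta element of a Hida family specializes to the theta elements of Chida--Hsieh, and therefore interpolates central Rankin--Selberg $L$-values. We give a short proof, which treats one weight at a time and needs no control theorem for quaternionic forms. A single coefficient of the classical quaternionic eigenform defines a linear form on the big Picard module, and it suffices to evaluate this form on the big Heegner points. The proof also shows that the constant of proportionality is a $p$-adic unit.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p\geq5$ be a prime, let $N$ be a positive integer not divisible by $p$, and fix an isomorphism $\C\simeq\C_p$. Consider the Hida family
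\[
\F=\sum_{n\geq1}\mathbf a_nq^n\in\I[[q]]
\]
of an ordinary $p$-stabilized newform in $S_{k_0}(\Gamma_0(Np))$, and write $\cX$ for the set of arithmetic primes $\kappa$ of $\I$ such that $\F_\kappa$ has trivial nebentypus. Let $K=\Q(\delta_K)$ be an imaginary quadratic field whose discriminant $\delta_K^2=-D_K$ is prime to $Np$. We suppose that $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a product of an odd number of distinct inert primes. The prime $p$ may be split or inert.

Let $\Gamma_\infty$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$. Adapting Howard's big Heegner points \cite{How}, Longo and Vigni \cite{LV11} defined an analogue $\Theta^\alg_\infty(\F)\in\I[[\Gamma_\infty]]$ of the theta elements of Bertolini--Darmon \cite{BD}. Their definition requires a multiplicity one hypothesis (Assumption~\ref{mult}), which we keep throughout. With $*$ denoting inversion on $\Gamma_\infty$, put
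\[
L_p^\alg(\F/K;\kappa,\widehat\chi):=(\widehat\chi\circ\kappa)\bigl(\Theta^\alg_\infty(\F)\cdot\Theta^\alg_\infty(\F)^*\bigr)
\]
for each continuous character $\widehat\chi:\Gamma_\infty\to\C_p^\times$.

The construction depends on one of the two square roots $\xi:\Z_p^\times\to\I^\times$ of the diamond character. If $\kappa\in\cX$ has weight $k$, then
\begin{equation}\label{eq:psi}
\kappa(\xi(z))=\psi_\kappa(z)\,z^{k/2-1},
\end{equation}
where $\psi_\kappa$ is trivial for one choice of $\xi$ and is the Legendre symbol modulo $p$ for the other. Let $\tau_\kappa$ be the Hecke character $\psi_\kappa\circ\Nm_{K/\Q}$, and set $\F_\kappa^\dagger:=\F_\kappa\otimes\psi_\kappa$. Longo and Vigni conjectured that $L_p^\alg(\F/K)$ detects the nonvanishing of the central values of $\F_\kappa^\dagger$ over $K$ \cite[Conj.~9.14]{LV11}. Our purpose is to give a short proof of the following result of Castella--Longo \cite{CL}, which settles this conjecture for trivial nebentypus.

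\begin{introthm}\label{thm:A}
Let $\kappa\in\cX$ have weight $k\geq2$, and let $\widehat\chi:\Gamma_\infty\to\C_p^\times$ be the avatar of a Hecke character $\chi$ of infinity type $(j,-j)$ with $|j|<k/2$. Then
\[
L_p^\alg(\F/K;\kappa,\widehat\chi)=\pm\lambda_\kappa^2\,\delta_K^{2-k}\cdot
C_p(\F_\kappa,\tau_\kappa\chi)\,E_p(\F_\kappa,\tau_\kappa\chi)\cdot
\frac{L_K(\F_\kappa^\dagger,\chi,k/2)}{\Omega_{\F_\kappa,N^-}},
\]
where $\lambda_\kappa$ is a $p$-adic unit independent of $\chi$, and the other factors are defined in \S\ref{subsec:L}. If $\psi_\kappa=1$, the sign is $(-1)^j$ times the root number of $\F_\kappa$.
\end{introthm}

As in \cite{CL}, this follows from the special value formula of Chida--Hsieh \cite{CH} and a comparison with their theta elements $\theta_\infty(f,\tau)$.

\begin{introthm}\label{thm:B}
For every $\kappa\in\cX$ of weight $k\geq2$ there is a $p$-adic unit $\lambda_\kappa$ such that
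\[
\kappa(\Theta^\alg_\infty(\F))=\lambda_\kappa\,\delta_K^{1-k/2}\cdot\theta_\infty(\F_\kappa,\tau_\kappa).
\]
\end{introthm}

Given $\kappa$, the choice of $\xi$ with $\psi_\kappa=1$ yields \cite[Thms.~1, 2 and 5.2]{CL}; all our references are to the arXiv version of that paper. The twist is not displayed there, but it cannot be omitted if one $\xi$ is to serve for all weights (Remark~\ref{rem:twist}). In \cite{CL} the constant $\lambda_\kappa$ is shown to be nonzero, and \cite[Rem.~3.3]{CL} asks when it is a unit; compare the study of periods in families in \cite[\S3]{CKL}.

The proof in \cite{CL}, on which \cite{CKL} and \cite{KL} build, goes through the whole family. It lifts $\F$ to a measure-valued quaternionic form by the control theorem of \cite{LV12}, and uses a duality to match this form with a trivialization $\eta$ of the big Picard module $\J$. It then computes the specializations of weight $2$ and arbitrary wild level, extends the result to weight $k$ by continuity, and tests it on infinitely many characters of infinity type $(1-k/2,k/2-1)$. Control theorems also underlie the related constructions of Hsieh \cite[\S4]{Hs}, Kim \cite{Kim} and Disegni \cite{Dis}.

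We use none of these steps. Let $\phi$ be the classical quaternionic form attached to $\F_\kappa$, whose values are polynomials in $X$ and $Y$. After a twist by the norm, its coefficient of $Y^{k-2}$ reduces modulo $p^m$ to an eigenform of weight $2$ and level $p^m$, and so it defines a linear form on $\J$. Since $\J$ is cyclic, this linear form is a multiple of $\kappa\circ\eta$. Its values on the big Heegner points are, term by term, congruent to the sums that define $\theta_\infty$, and Theorem~\ref{thm:B} follows.

The congruence between weights $k$ and $2$ is an old idea of Shimura and Hida, and is the first step in proofs of control theorems (see \cite{Hid88} and \cite[\S4]{Hs}). Chida and Hsieh use the same coefficient to compare their theta elements with each other, and \eqref{eq:cong} below is theirs. Ota \cite{Ota} applied congruences between weights to big Heegner points on modular curves. What we add is the observation that the elementary passage from $\phi$ to a linear form on $\J$ is enough: under the hypothesis already needed to define $\Theta^\alg_\infty(\F)$, it never has to be inverted.

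Sections~\ref{sec:big} and~\ref{sec:special} recall the two sides of Theorem~\ref{thm:B} and state the results we quote, all of which are also used in \cite{CL}. The proof of Theorem~\ref{thm:B} is Sect.~\ref{sec:spec}, and Theorem~\ref{thm:A} is deduced in Sect.~\ref{sec:main}.

\section{Big Heegner points}\label{sec:big}

In this section we write out the definition of $\Theta_\infty^\alg(\F)$, with the choices made in \cite[\S1]{CL}.

\subsection{Definite Shimura curves}\label{subsec:curves}

Let $B\supset K$ be the definite quaternion algebra over $\Q$ of discriminant $N^-$. We have $\cO_K=\Z[\bth]$ for $\bth=(D'+\delta_K)/2$, where $D'$ is $D_K$ or $D_K/2$ according as $D_K$ is odd or even. For $q\nmid N^-$ identify $B_q$ with $\mathrm M_2(\Q_q)$ as in \cite[\S2.1]{CH}. Then $\cO_K\subset\mathrm M_2(\Z_q)$, and $\bth$ becomes $\smallmat{\mathrm{Tr}\,\bth}{-\Nm\,\bth}{1}{0}$ for $q\mid pN^+$. Define
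\[
\nu:\widehat B^\times\longrightarrow\Z_p^\times,\qquad \nu(g):=\Nm(g_p)\prod_{q<\infty}|\Nm(g_q)|_q .
\]
This character is trivial on $B^\times$, because reduced norms from $B^\times$ are positive.

For $m\geq1$, let $R_m$ be the standard Eichler order of level $N^+p^m$, and let $U_m$ be the group of $u\in\widehat R_m^\times$ with $u_p\equiv\smallmat1*0*\pmod{p^m}$. The definite Shimura curve of level $U_m$ is a disjoint union of curves of genus zero indexed by the finite set
\[
\Sigma_m:=B^\times\backslash\widehat B^\times/U_m .
\]
Its Picard group is $\Z[\Sigma_m]$, and the point given by a pair $(\Psi,g)\in\mathrm{Hom}(K,B)\times\widehat B^\times$ has class $g$.

We write $T_\ell$ for the Hecke operator at any prime $\ell$, including $\ell\mid Np$. The action on $\Z[\Sigma_m]$ is
\begin{equation}\label{eq:hecke}
\langle z\rangle g=gz\quad(z\in\Z_p^\times\subset B_p^\times),\qquad
T_p\,g=\sum_{b=0}^{p-1}g\pi_b,\qquad
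T_\ell\,g=\sum_{h\in H_\ell}gh\quad(\ell\neq p).
\end{equation}
Here $\pi_b=\smallmat pb01\in B_p^\times$, and $H_\ell\subset B_\ell^\times$ represents $U_mh_\ell U_m/U_m$, where $h_\ell=\smallmat100{\ell^{-1}}$ if $\ell\nmid N^-$ and $h_\ell$ is any element of norm $\ell^{-1}$ if $\ell\mid N^-$. For the groups $U_m$, which constrain the upper left entry, this is the normalization that matches the classical operators under the Jacquet--Langlands correspondence. Note that
\begin{equation}\label{eq:nu}
\nu(u)=\det u_p\quad(u\in\widehat R_1^\times),\qquad\nu(\pi_b)=1,\qquad\nu(h)=\ell\quad(h\in H_\ell).
\end{equation}

\subsection{Hecke algebras and Picard modules}

Let $\cO_L$ be the ring of integers of a finite extension of $\Q_p$ containing the coefficients of the initial form. Let $\T$ be the inverse limit of the ordinary Hecke algebras over $\cO_L$ of the $N^-$-new cusp forms of weight $2$ on $\Gamma_0(N)\cap\Gamma_1(p^m)$. It is topologically generated by the $T_\ell$ and the $\langle z\rangle$. The ring $\I$ is its quotient by the minimal prime attached to $\F$, and $\mathbf a_\ell$ is the image of $T_\ell$. By \cite{Hid86}, $\I$ is a local domain which is a finite extension of $\Lambda=\cO_L[[1+p\Z_p]]$.

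The set $\cX$ consists of the continuous $\cO_L$-algebra maps $\kappa:\I\to\overline\Q_p$ such that $\kappa(\langle z\rangle)=z^{k-2}$ on $\Z_p^\times$ for some integer $k\geq2$. The weights that occur are those with $k\equiv k_0\pmod{p-1}$. Again by \cite{Hid86}, $\F_\kappa=\sum\kappa(\mathbf a_n)q^n$ is an ordinary $p$-stabilized newform in $S_k(\Gamma_0(Np))$.

Let $e^{\rm ord}=\lim T_p^{n!}$. By the Jacquet--Langlands correspondence, \eqref{eq:hecke} makes $e^{\rm ord}\cO_L[\Sigma_m]$ a $\T$-module. Set
\[
\J_m:=e^{\rm ord}\cO_L[\Sigma_m]\otimes_\T\I,\qquad\J:=\varprojlim_m\J_m .
\]
The elements $[g]_m:=e^{\rm ord}g\otimes1$, for $g\in\widehat B^\times$, generate $\J_m$.

\begin{assumption}\label{mult}
The space $\J/\mathfrak m_\I\J$ has dimension one over the residue field of $\I$.
\end{assumption}

The $\I$-module $\J$ is then free of rank one (\cite[Prop.~9.3]{LV11}; Remark~\ref{rem:free} gives a direct proof). We fix an arbitrary isomorphism $\eta:\J\to\I$.

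\subsection{Heegner points}

Choose a factorization $N^+\cO_K=\mathfrak N^+\overline{\mathfrak N^+}$ into coprime ideals. For $s\geq0$, let $\varsigma^{(s)}\in\widehat B^\times$ have component $1$ at $q\nmid pN^+$, component $\delta_K^{-1}\smallmat{\bth}{\overline{\bth}}11$ at $q\mid N^+$ (with $K$ embedded in $\Q_q$ through the prime dividing $\mathfrak N^+$), and component
\[
\smallmat{\bth}{-1}10\pi_0^s\quad\text{if $p$ splits},\qquad
\smallmat01{-1}0\pi_0^s\quad\text{if $p$ is inert}
\]
at $p$. Taking determinants shows that $\nu(\varsigma^{(s)})=1$.

Put $\cO_{p^s}=\Z+p^s\cO_K$. The geometrically normalized reciprocity map identifies $\cG_s:=K^\times\backslash\widehat K^\times/\widehat\cO_{p^s}^\times$ with the Galois group of the ring class field of conductor $p^s$, and identifies $\nu|_{\widehat K^\times}$ with the cyclotomic character. Fix a continuous character $\xi:\Z_p^\times\to\I^\times$ with $\xi(z)^2=\langle z\rangle$. Then $\xi\circ\nu$ is Howard's critical character, and $\tau_\kappa=\psi_\kappa\circ\nu$ on $\widehat K^\times$. For $s\geq m\geq1$ and $t\in\widehat K^\times$, set
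\[
P_{s,m}(t):=\xi(\nu(t))^{-1}\,[t\varsigma^{(s)}]_m\in\J_m .
\]
This is the class of the conjugate by $t$ of the Heegner point $(K\hookrightarrow B,\varsigma^{(s)})$, when the Galois action is twisted by the inverse of the critical character. The following standard relations are needed only for Definition~\ref{def:big} to make sense.

\begin{lemma}\label{lem:norm}
The element $P_{s,m}(t)$ depends only on the class of $t$ in $\cG_s$. The sum of the $P_{s+1,m}(t')$ over all $t'\in\cG_{s+1}$ above $t$ is $\mathbf a_pP_{s,m}(t)$.
\end{lemma}

\begin{proof}
Let $v\in\widehat\cO_{p^s}^\times$, write $v_p=x+p^sy\bth$ with $x,y\in\Z_p$, and put $u=(\varsigma^{(s)})^{-1}v\varsigma^{(s)}$. Away from $p$ the components of $u$ are units of the Eichler order; at $q\mid N^+$ they are diagonal. The matrix $(\varsigma_p^{(0)})^{-1}\bth\varsigma_p^{(0)}$ equals $\smallmat{\bth}{-1}0{\overline{\bth}}$ in the split case and $\smallmat0{-1}{\Nm\,\bth}{\mathrm{Tr}\,\bth}$ in the inert case. Hence
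\[
u_p\equiv\smallmat x{-y}0x\pmod{p^s}.
\]
Thus $\nu(v)=z^2$ for some $z\equiv x\pmod{p^s}$, and $u\in zU_s$. Replacing $t$ by $tv$ therefore multiplies both $[t\varsigma^{(s)}]_m$ and $\xi(\nu(t))$ by $\langle z\rangle$, which gives the first claim.

The kernel of $\cG_{s+1}\to\cG_s$ is represented by the elements $v=1-p^sb\bth\in(K\otimes\Q_p)^\times$ with $0\leq b<p$. For these, $\langle z\rangle$ acts trivially on $\J_m$, and $v\varsigma^{(s+1)}=\varsigma^{(s)}u\pi_0\in\varsigma^{(s)}\pi_bU_s$. Summing over $b$ gives the second claim.
\end{proof}

The equality $\nu(v)=z^2$ also shows that $\tau_\kappa$ is a character of $\cG_1$.

\subsection{Big theta elements}

Let $\Gamma_n$ be the quotient of $\Gamma_\infty$ of order $p^n$. It is a quotient of $\cG_s$ for $s>n$. We write $\sigma_t$ for the image of $t\in\widehat K^\times$ in $\Gamma_n$ or $\Gamma_\infty$.

\begin{definition}\label{def:big}
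For $\sigma\in\Gamma_n$, let $\mathcal Q_n^\sigma\in\J$ be the element whose image in $\J_m$ is
\[
\mathbf a_p^{-m}\sum_{t\in\cG_s,\ \sigma_t=\sigma}P_{s,m}(t),\qquad s=n+m+1.
\]
The \emph{big theta elements} of $\F$ are
\[
\Theta_n^\alg(\F):=\mathbf a_p^{-n}\sum_{\sigma\in\Gamma_n}\eta(\mathcal Q_n^\sigma)\,\sigma\in\I[\Gamma_n],
\qquad\Theta_\infty^\alg(\F):=\varprojlim_n\Theta_n^\alg(\F).
\]
\end{definition}

Compatibility in $m$ and in $n$ follows from Lemma~\ref{lem:norm}. The sum over $t$ is the conjugate by $\sigma$ of the corestriction of the twisted Heegner point to the $n$-th anticyclotomic layer. So $\mathcal Q_n^\sigma$ is the image in $\J$ of the big Heegner point with the same name in \cite[\S1.5]{CL}, and $\Theta_n^\alg(\F)$ is the element of \cite[Def.~1.7]{CL}.

\section{Special values of $L$-series}\label{sec:special}

From now on we fix $\kappa\in\cX$, of weight $k=2r+2$. We write $f=\F_\kappa$ and $a_\ell=\kappa(\mathbf a_\ell)$, and let $\cO_\kappa$ be the ring of integers of the field generated by $\kappa(\I)$. Congruences are taken with respect to the ring of integers of $\C_p$, in which $a_p$ and $\delta_K$ are units.

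\subsection{Quaternionic forms of weight $k$}

The group $\mathrm{GL}_2(\C_p)$ acts on homogeneous polynomials of degree $2r$ by
\[
(\rho_k(g)P)(X,Y)=\det(g)^{-r}P((X,Y)g).
\]
The Jacquet--Langlands correspondence, in the $p$-adic form of \cite[\S4.1]{CH}, attaches to $f$ a nonzero function $\phi$ from $\widehat B^\times$ to these polynomials, unique up to a scalar, such that
\begin{align}
\phi(\gamma gu)&=\rho_k(u_p^{-1})\phi(g)&&(\gamma\in B^\times,\ u\in\widehat R_1^\times),\label{eq:aut}\\
\sum_{h\in H_\ell}\phi(gh)&=\ell^{-r}a_\ell\,\phi(g)&&(\ell\neq p),\label{eq:Tl}\\
\sum_{b=0}^{p-1}\phi(g\pi_b)(pX,bX+Y)&=a_p\,\phi(g)(X,Y).\label{eq:Tp}
\end{align}
By \eqref{eq:aut} the centre acts trivially on $\phi$, so \eqref{eq:Tl} is equivalent to the usual relation with $\ell h$ in place of $h$. Equation \eqref{eq:Tp} is the relation $\sum_b\rho_k(\pi_b)\phi(g\pi_b)=p^{-r}a_p\phi(g)$ written out. We scale $\phi$ so that it has coefficients in $\cO_\kappa$ and is nonzero modulo the maximal ideal.

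\subsection{The theta elements of Chida--Hsieh}

The invariant pairing on polynomials of degree $2r$ is
\[
\Bigl\langle\sum_ic_iX^{2r-i}Y^i,\ \sum_id_iX^iY^{2r-i}\Bigr\rangle_k=\sum_i(-1)^i\binom{2r}{i}^{-1}c_id_i .
\]
Let $(y_1,y_2)=(0,\delta_K)$ if $p$ splits and $(y_1,y_2)=(-\bth,-\overline{\bth})$ if $p$ is inert. For $s\geq1$, $|j|\leq r$ and $t\in\widehat K^\times$, put
\begin{align*}
\mathbf w_{s,j}&:=(X+p^sy_1Y)^{r-j}(X+p^sy_2Y)^{r+j},\\
\varphi_{s,j}(t)&:=(-\delta_K)^ra_p^{-s}\,\bigl\langle\mathbf w_{s,j},\phi(t\varsigma^{(s)})\bigr\rangle_k .
\end{align*}
The $\varphi_{s,j}(t)$ are the coefficients of the $s$-th theta element of weight $j$ of \cite[\S4.2]{CH}. Indeed, in the notation of \cite[Def.~2.3]{CL} one has $\rho_k(Z_p^{(s)})\mathbf v_j^*=p^{-sr}(-\delta_K)^r\mathbf w_{s,j}$. Since $\mathbf w_{s,j}\equiv X^{2r}\pmod{p^s}$ and $\langle X^{2r},P\rangle_k=P(0,1)$, we have
\begin{equation}\label{eq:cong}
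\varphi_{s,j}(t)\equiv(-\delta_K)^ra_p^{-s}\,\phi(t\varsigma^{(s)})(0,1)\pmod{p^s/(2r)!}.
\end{equation}

The function $\varphi_{s,0}$ factors through $\cG_s$, and the elements $\sum_{t\in\cG_s}\varphi_{s,0}(t)\,t$ form a projective system \cite[Lemma~4.2]{CH}. They are bounded by \eqref{eq:cong}, so they define a measure on $\varprojlim\cG_s$.

\begin{definition}\label{def:theta}
For a character $\tau:\cG_1\to\{\pm1\}$, set
\[
\theta_n(f,\tau):=\sum_{t\in\cG_s}\tau(t)\varphi_{s,0}(t)\,\sigma_t\in\C_p[\Gamma_n],
\qquad\theta_\infty(f,\tau):=\varprojlim_n\theta_n(f,\tau),
\]
where $s$ is any integer greater than $n$. We abbreviate $\theta_\infty(f,1)$ to $\theta_\infty(f)$.
\end{definition}

\subsection{The special value formula}\label{subsec:L}

Let $\chi$ be an anticyclotomic Hecke character of $K$ of conductor $p^n$ and infinity type $(j,-j)$, with $|j|\leq r$. Its avatar is $\widehat\chi(t)=\chi(t)(t_p/\overline t_p)^j$. Put $\alpha=p^{-r}a_p$ and
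\begin{align*}
C_p(f,\chi)&:=(\#\cO_K^\times/2)^2\sqrt{D_K}\cdot\Gamma(k/2+j)\Gamma(k/2-j)\cdot(p/a_p^2)^n(p^nD_K)^{k-2},\\
e_p(f,\chi)&:=\begin{cases}
1&\text{if $n>0$},\\
(1-\alpha^{-1}\chi(\mathfrak p))(1-\alpha^{-1}\chi(\overline{\mathfrak p}))&\text{if $n=0$ and $p=\mathfrak p\overline{\mathfrak p}$ splits},\\
1-\alpha^{-2}&\text{if $n=0$ and $p$ is inert}.
\end{cases}
\end{align*}
Let $E_p(f,\chi)$ be $e_p(f,\chi)^2$ if $f$ is old at $p$, and $e_p(f,\chi)$ otherwise. The Rankin--Selberg series $L_K(f,\chi,\,\cdot\,)$, the root number $\epsilon(f)$ and its local factor $\epsilon_p(f)$ are those of the newform underlying $f$. Let $\Omega_{f,N^-}\in\C^\times$ be Gross's period, as defined in \cite{CH} using the quaternionic newform whose $p$-stabilization is $\phi$. Finally, set
\[
\mathcal L(f,\chi):=C_p(f,\chi)\,E_p(f,\chi)\,\frac{L_K(f,\chi,k/2)}{\Omega_{f,N^-}} .
\]

\begin{theorem}[{\cite[Prop.~4.3 and Thm.~4.8]{CH}}]\label{thm:CH}
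There is $w\in\widehat K^\times$ with $w_p=1$ such that $\theta_\infty(f)^*=\epsilon_p(f)\epsilon(f)\,\sigma_w^{-1}\theta_\infty(f)$ and, for all $\chi$ as above and all $s\geq\max\{n,1\}$,
\[
\Bigl(\sum_{t\in\cG_s}\widehat\chi(t)\varphi_{s,j}(t)\Bigr)^2=(-1)^j\epsilon_p(f)\chi(w)\,\mathcal L(f,\chi).
\]
\end{theorem}

In \cite{CH}, $\chi(w)$ and $\sigma_w$ are written $\chi(\mathfrak N^+)$ and $\sigma_{\mathfrak N^+}$. The condition $p>k-2$ in the introduction of that paper serves to make $(k-2)!$ a unit, and plays no role in these identities. We have taken the constants from \cite{CH}; their transcription in \cite{CL} omits the sign $(-1)^j$ and the change of exponent in $E_p$ for $p$-new forms.

\begin{corollary}[{cf.~\cite[Thm.~4.6]{CH}}]\label{cor:CH}
If $\widehat\chi$ factors through $\Gamma_\infty$, then
\[
\widehat\chi\bigl(\theta_\infty(f,\tau)\theta_\infty(f,\tau)^*\bigr)=\pm\mathcal L(f,\tau\chi),
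\]
and for $\tau=1$ the sign is $(-1)^j\epsilon(f)$.
\end{corollary}

\begin{proof}
The value $\widehat\chi(\theta_\infty(f,\tau))$ is the limit of the Riemann sums $\sum_t\tau\widehat\chi(t)\varphi_{s,0}(t)$, taken over representatives of $\cG_s$. By \eqref{eq:cong}, the limit is unchanged if $\varphi_{s,0}$ is replaced by $\varphi_{s,j}$. Hence
\[
\widehat\chi(\theta_\infty(f,\tau))^2=(-1)^j\epsilon_p(f)\,\tau\chi(w)\,\mathcal L(f,\tau\chi).
\]
For $\tau=1$, apply the functional equation. In general, multiply by the same formula for $\chi^{-1}$ and take square roots. Here $\mathcal L(f,\tau\chi^{-1})=\mathcal L(f,\tau\chi)$, since the two characters are conjugate under $\mathrm{Gal}(K/\Q)$.
\end{proof}

\section{Specializations of big Heegner points}\label{sec:spec}

\subsection{A linear form on $\J$}

Define $F:\widehat B^\times\to\cO_\kappa$ by
\[
F(g):=\nu(g)^r\,\phi(g)(0,1).
\]

\begin{proposition}\label{prop:key}
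There is $c_\kappa\in\cO_\kappa^\times$ with the following property. If $x\in\J$ has image $\sum_i\mu_i[g_i]_m$ in $\J_m$, with $\mu_i\in\I$, then
\[
c_\kappa\cdot\kappa(\eta(x))\equiv\sum_i\kappa(\mu_i)F(g_i)\pmod{p^m}.
\]
\end{proposition}

\begin{proof}
Let $\gamma\in B^\times$ and $u\in\widehat R_1^\times$, with $u_p=\smallmat{u_1}{*}{u_2}{*}$. By \eqref{eq:aut} and \eqref{eq:nu},
\[
F(\gamma gu)=\nu(g)^r\,\phi(g)(-u_2,u_1).
\]
Taking $u\in U_m$ shows that $F$ modulo $p^m$ is a function on $\Sigma_m$. Taking $u=z\in\Z_p^\times$, and evaluating \eqref{eq:Tl} and \eqref{eq:Tp} at $(0,1)$, we find with the help of \eqref{eq:nu} that
\[
F(gz)=z^{k-2}F(g),\qquad\sum_{h\in H_\ell}F(gh)=a_\ell F(g),\qquad\sum_bF(g\pi_b)=a_pF(g).
\]
So the linear extension $F_m:\cO_L[\Sigma_m]\to\cO_\kappa/p^m$ satisfies $F_m\circ T=\kappa(T)F_m$ for each of the topological generators $T=\langle z\rangle,T_\ell$ of $\T$. Moreover $F_m\circ e^{\rm ord}=F_m$, because $a_p$ is a unit. Therefore $\mu[g]_m\mapsto\kappa(\mu)F(g)$ is a well-defined map $\J_m\to\cO_\kappa/p^m$. These maps are compatible as $m$ varies, and their limit
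\[
F_\infty:\J\longrightarrow\cO_\kappa
\]
satisfies $F_\infty(\mu x)=\kappa(\mu)F_\infty(x)$ for $\mu\in\I$. Since $x=\eta(x)\cdot\eta^{-1}(1)$, we obtain $F_\infty(x)=c_\kappa\kappa(\eta(x))$ with $c_\kappa:=F_\infty(\eta^{-1}(1))$. This gives the congruence.

Taking $x=([g]_m)_m$ shows that $c_\kappa$ divides $F(g)$, and hence $\phi(g)(0,1)$, for every $g$. But \eqref{eq:Tp} gives
\[
a_p\,\phi(g)\equiv\sum_b\phi(g\pi_b)(0,1)\cdot(bX+Y)^{2r}\pmod p .
\]
As $\phi$ is nonzero modulo the maximal ideal, some value of $F$ is a unit, and so is $c_\kappa$.
\end{proof}

\subsection{Higher weight specializations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $n$, let $m\geq1$, and put $s=n+m+1$. By \eqref{eq:psi} and $\nu(\varsigma^{(s)})=1$, the critical character cancels the factor $\nu^r$ in $F$:
\[
\kappa(\xi(\nu(t)))^{-1}F(t\varsigma^{(s)})=\tau_\kappa(t)\,\phi(t\varsigma^{(s)})(0,1).
\]
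Apply Proposition~\ref{prop:key} to the points $\mathcal Q_n^\sigma$ of Definition~\ref{def:big}, and then use \eqref{eq:cong} with $j=0$. Modulo $p^m/(2r)!$ this gives
\[
c_\kappa\cdot\kappa(\Theta_n^\alg(\F))
\equiv a_p^{1-s}\sum_{t\in\cG_s}\tau_\kappa(t)\,\phi(t\varsigma^{(s)})(0,1)\,\sigma_t
\equiv a_p(-\delta_K)^{-r}\,\theta_n(f,\tau_\kappa).
\]
The two outer terms do not depend on $m$, so they are equal. Passing to the limit over $n$ proves the theorem, with $\lambda_\kappa=(-1)^ra_p/c_\kappa\in\cO_\kappa^\times$.
\end{proof}

\begin{remark}\label{rem:free}
The existence of $\eta$ does not require a quaternionic control theorem either. By Assumption~\ref{mult} and Nakayama's lemma for compact modules, $\J$ is cyclic. The map $F_\infty$ was constructed, and $F$ shown to be nonzero, without using $\eta$. So the annihilator of $\J$ lies in $\ker\kappa$ for every $\kappa\in\cX$. A nonzero ideal of $\I$ contains a nonzero element of $\Lambda$, and such an element vanishes at only finitely many weights. Hence the annihilator is zero, and $\J\simeq\I$.
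\end{remark}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B} and Corollary~\ref{cor:CH},
\[
L_p^\alg(\F/K;\kappa,\widehat\chi)=\pm\lambda_\kappa^2\,\delta_K^{2-k}\,\mathcal L(f,\tau_\kappa\chi),
\]
with sign $(-1)^j\epsilon(f)$ if $\psi_\kappa=1$. Since $\tau_\kappa=\psi_\kappa\circ\Nm_{K/\Q}$, we have $L_K(f,\tau_\kappa\chi,k/2)=L_K(\F_\kappa^\dagger,\chi,k/2)$.
\end{proof}

A prime $\kappa\in\cX$ is called \emph{exceptional} if $k=2$ and $a_p^2=1$. The next statement contains \cite[Conj.~9.14]{LV11} for the primes in $\cX$.

\begin{corollary}
Let $\kappa$ and $\chi$ be as in Theorem~\ref{thm:A}, with $\kappa$ not exceptional. Then
\[
L_p^\alg(\F/K;\kappa,\widehat\chi)\neq0\quad\Longleftrightarrow\quad L_K(\F_\kappa^\dagger,\chi,k/2)\neq0 .
\]
\end{corollary}

\begin{proof}
If $f$ were new at $p$, the unit $a_p^2$ would equal $p^{k-2}$ and $\kappa$ would be exceptional. So $f$ is old at $p$, and $\alpha$ has complex absolute value $p^{1/2}$ by Deligne's theorem. As $\tau_\kappa\chi$ is unitary, $E_p(f,\tau_\kappa\chi)\neq0$.
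\end{proof}

\begin{remark}\label{rem:twist}
For a fixed $\xi$, Theorem~\ref{thm:A} would be false without the twist. Take $N=11$, $p=7$ and $K=\Q(\sqrt{-3})$, and let $\F$ pass through the elliptic curve $X_0(11)$, whose central value over $K$ is nonzero. Its representation modulo $7$ is irreducible, $7$-distinguished and ramified at $11$, so Assumption~\ref{mult} holds by \cite[Thm.~3.1]{CKL}.

For $\kappa\in\cX$ we have $3\mid r$, and $a_{11}=\pm11^r$ is congruent to $1$ modulo the maximal ideal. Since $11^3\equiv1\pmod7$, this forces $a_{11}=11^r$, so that $\epsilon(\F_\kappa)=(-1)^r$. Thus $L_K(\F_\kappa,1,k/2)=0$ whenever $k\equiv8\pmod{12}$. An untwisted formula would make the augmentation of $\Theta^\alg_\infty(\F)$ vanish at infinitely many weights but not in weight $2$, which is impossible for an element of $\I$.
\end{remark}

\end{document}
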